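\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Main~Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Points and planes over a division ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
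\maketitle

\section*{Abstract}

Every incidence structure in which two points lie on at most one block
is realized, with no additional incidences, by points and planes of the
3-dimensional projective space over a division ring of characteristic
zero. The dimension cannot be lowered. It follows that the
K\H{o}v\'ari--S\'os--Tur\'an bound $n^{3/2}$ is attained, so that the
Szemer\'edi--Trotter type estimates known for fields of characteristic
zero do not extend to division rings in any dimension $\geq 3$. The
construction is equivariant, and yields linear recurrences of order at
most 4 whose zero set is any prescribed Sidon set.

\section*{Introduction}

We prove a universality theorem for the incidences between points and
hyperplanes over division rings of characteristic zero. It shows that
the restrictions which characteristic zero imposes on the number of
incidences over a field disappear, from dimension 3 onwards, when
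commutativity is dropped.

An {\it incidence structure} $\cS=(\cP,\cB,I)$ consists of a set $\cP$ of
{\it points}, a set $\cB$ of {\it blocks} and a set
$I\subseteq\cP\times\cB$ of {\it incidences}. The sets may be infinite.
Given an integer $\lambda\geq 1$, call $\cS$ {\it $\lambda$-linear} if any
two distinct points are incident with at most $\lambda$ common blocks.
The 1-linear structures are the bipartite graphs without 4-cycles, and
include all projective planes, Desarguesian or not. A {\it realization}
of $\cS$ in dimension $d$ over a division ring $D$ consists of non-zero
rows $x_p$ $(p\in\cP)$ and non-zero columns $y_b$ $(b\in\cB)$ of length
$d+1$ over $D$ such that
$$x_py_b=0\quad\Longleftrightarrow\quad (p,b)\in I~,$$
no two of the rows being left proportional and no two of the columns
right proportional. Thus the $x_p$ define distinct points and the $y_b$
distinct hyperplanes of the projective space ${\mathbb P}^d(D)$, having
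exactly the incidences of $\cS$.

A 1-linear structure with $n$ points and $n$ blocks has at most
$(1+o(1))n^{3/2}$ incidences (K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}),
and the projective planes over finite fields attain this bound. A
realization in characteristic zero is known to force a smaller exponent
in many cases. In dimension 2 the bound is $O(n^{4/3})$ over $\RR$
(Szemer\'edi and Trotter \cite{st}) and over $\CC$ (T\'oth \cite{toth}),
and $O(n^{4/3+\epsilon})$ over the quaternions (Solymosi and Tao
\cite{sota}). In dimension 3 over $\RR$ there is the bound
$O(n^{7/5+\epsilon})$ (see Fox, Pach, Sheffer, Suk and Zahl \cite{fpssz}).
In any fixed dimension $d$, over any commutative field of characteristic
zero, there is a bound
$$|I|~=~O(n^{3/2-\epsilon(d)})\qquad\hbox{with }\epsilon(d)>0\eqno{(*)}$$
(Elekes and Szab\'o \cite{elsz}). The closely related sum-product
phenomenon holds in every division ring of characteristic zero (Tao
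\cite{tao}). The problem is whether a bound of the form $(*)$ also holds
over every such division ring. As far as we know it has been open.

\begin{main}
Every $\lambda$-linear incidence structure $\cS$ has a realization in
dimension $2\lambda+1$ over a division ring $D$ whose centre contains
$\CC$. Moreover, $\Aut(\cS)$ acts on $D$ by automorphisms in such a way
that
$$\gamma(x_p)=x_{\gamma p}~,\qquad \gamma(y_b)=y_{\gamma b}
\qquad(\gamma\in\Aut(\cS))~.$$
\end{main}

For $\lambda=1$ the dimension 3 is the least possible, and in general the
dimension is within a factor 2 of the least possible
(Proposition \ref{p:dimension}). The theorem solves the above problem in
the negative for every $d\geq 3$\,:

\begin{coro}\label{c:incidences}
There is a division ring $D$ of characteristic zero such that every
finite bipartite graph without $4$-cycles is the incidence graph of a set
of points and a set of planes in ${\mathbb P}^3(D)$. In particular, for
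infinitely many $n$ there are $n$ points and $n$ planes in
${\mathbb P}^3(D)$ with more than $n^{3/2}$ incidences, no two of the
points lying on two of the planes.
\end{coro}

We do not decide whether the Szemer\'edi--Trotter bound for points and
lines holds over every division ring of characteristic zero.

The proof takes half of the coordinates of each $x_p$ and each $y_b$ to
be generators of a free skew field $U$, and the other half to lie in a
$U$-bimodule. The incidences then become linear equations in the
bimodule. With commuting coefficients these are the equations of
bipartite rigidity (Kalai, Nevo and Novik \cite{knn}), and no more of
them can be independent than there are unknowns. Over $U$ there is no
such limitation. An unwanted dependence would give two families of
subspaces of some $\CC^N$, and we estimate a covering number of these
families in two incompatible ways. The lower estimate comes from the rank
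formula of Fortin and Reutenauer \cite{fore}, and reflects the
non-amenability of the free field (Elek \cite{elek}). The upper estimate
uses the method of scaling and second moments which was introduced for
design matrices by Barak, Dvir, Wigderson and Yehudayoff \cite{bdwy},
sharpened by Dvir, Saraf and Wigderson \cite{dsw}, and extended to block
matrices by Dvir, Garg, Oliveira and Solymosi \cite{dgos}. In those papers
the method restricts configurations; here it serves to construct them.
Cohn's theory \cite{cohn} finally embeds the bimodule in a division ring.
Section \ref{s:rank} contains the material on rank, and Section
\ref{s:main} the proof of the Main Theorem.

A sequence $(s_n)_{n\in\ZZ}$ in a division ring is a {\it linear
recurrence of order $m$} if
$$s_{n+m}~=~c_0s_n+c_1s_{n+1}+\dots+c_{m-1}s_{n+m-1}\qquad(n\in\ZZ)$$
for some constants $c_i$ with $c_0\neq 0$. Over a commutative field of
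characteristic zero the set of zeros of such a sequence is the union of a
finite set and finitely many arithmetic progressions, by the
Skolem--Mahler--Lech theorem \cite{lech}. Question 1 of \cite{nsml} asks
whether this persists over a division ring of characteristic zero when
the coefficients are not assumed to embed in a finite-dimensional
algebra. The equivariance in the Main Theorem shows that instead the
zeros can be prescribed along any Sidon set, which is the case
$\lambda=1$ of the following statement.

\begin{coro}\label{c:recurrences}
Let $S\subseteq\ZZ$ be such that every non-zero integer has at most
$\lambda$ representations as a difference of two elements of $S$. Then
$S=\{n\,\vert\,s_n=0\}$ for a linear recurrence $(s_n)$ of order at most
$2\lambda+2$ over a division ring of characteristic zero.
\end{coro}

The corollaries are deduced in Section \ref{s:examples}.

\section{Rank and scaling}\label{s:rank}

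We first state the results on free fields which are used in the proof,
and then derive a rank estimate for block matrices.

The {\it tensor ring} of a bimodule $M$ over a division ring $K$ is
$$T_K(M)~=~K\oplus M\oplus(M\otimes_KM)\oplus\cdots~.$$

\begin{prop}\label{p:cohn}
{\rm (Cohn \cite{cohn}, Sections 2.4, 2.6 and 7.5)}\\
For any division ring $K$ and any $K$-bimodule $M$ the ring $T_K(M)$
satisfies the weak algorithm, and hence is a free ideal ring. It
therefore embeds in a division ring, its universal field of fractions,
which it generates as a division ring. Every automorphism or
anti-automorphism of $T_K(M)$ extends uniquely to this division
ring.\qed
\end{prop}

The {\it free field} $U$ on a set $X$ is the universal field of fractions
of the free algebra $\CC\langle X\rangle$. A {\it pencil} is a matrix over
$U$ of the form
$$E~=~\sum_{x\in X}xE_x~,$$
where the $E_x$ are complex matrices, all but finitely many of them zero.
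Matrices act on row vectors, from the right. The rank of $E$ over $U$ is
denoted by $\rk_UE$.

\begin{prop}\label{p:pencil}
{\rm (Fortin and Reutenauer \cite{fore}, Amitsur \cite{amitsur};
see also \cite{ggow}, Section 1)}\\
Let $E=\sum xE_x$ be an $m\times n$ pencil.\\
{\rm (i)} The rank of $E$ is given by
$$\rk_UE~=~\min_R\Big(m-\dim R+\dim\sum_{x}RE_x\Big)~,$$
where $R$ runs over the complex subspaces of $\CC^m$.\\
{\rm (ii)} If $m=n$ and $E$ is invertible over $U$, there are complex
square matrices $Y_x$ of a common size $\geq 1$ such that
$\det(\sum_x E_x\otimes Y_x)\neq 0$.\qed
\end{prop}

\begin{defi}\label{d:block}
A {\it block matrix} is a finite complex matrix $L=(L_{pb})$ whose rows
are partitioned into groups indexed by $p$ and whose columns are
partitioned into groups indexed by $b$. The groups may have different
sizes. Let $L^{(p,b)}$ be the matrix obtained from $L$ by replacing every
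block other than $L_{pb}$ by zero. The {\it generic pencil} of $L$ is
$$L[t]~=~\sum_{p,b}t_{pb}L^{(p,b)}~,$$
with the $t_{pb}$ distinct generators of a free field. Its rank over that
free field is written $\rk L[t]$.
\end{defi}

We write $K^*$ for the conjugate transpose of a complex matrix $K$, and
$\|K\|^2=\tr(KK^*)$. The next proposition is a form of the operator
scaling theorem of Gurvits \cite{gurvits}. We prove it by the
minimization argument of Kempf and Ness \cite{kene}.

\begin{prop}\label{p:scaling}
Let $L$ be a square block matrix of size $\nu\geq 1$ such that $L[t]$ is
invertible. There is a block matrix $K$ with the same partitions such
that\\
{\rm (i)} $\rk K\leq\rk L$, and $K_{pb}=0$ whenever $L_{pb}=0$,\\
{\rm (ii)} $\sum_bK_{pb}K_{pb}^*=1$ for every $p$, and
$\sum_pK_{pb}^*K_{pb}=1$ for every $b$.
\end{prop}

\begin{proof}
By Proposition \ref{p:pencil} (ii) there are matrices $Y_{pb}$ for which
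the polynomial function
$$\varphi(K)~=~\det\Big(\sum_{p,b}K^{(p,b)}\otimes Y_{pb}\Big)$$
is non-zero at $L$. Let $\Omega$ be the closure of the set of matrices
$gLh$, where $g,h$ have determinant 1 and are block diagonal for the row
and the column partition respectively. Since
$(gLh)^{(p,b)}=gL^{(p,b)}h$, the function $\varphi$ is constant on
$\Omega$. As $\varphi(0)=0$ we have $0\notin\Omega$. Every element of
$\Omega$ satisfies (i).

Choose $K\in\Omega$ of least norm. If $Z$ is a block diagonal Hermitian
matrix of trace 0, then $e^{\tau Z}K\in\Omega$ for all real $\tau$, so
that
$$0~=~\frac{d}{d\tau}\Big|_{\tau=0}\|e^{\tau Z}K\|^2~=~2\tr(ZKK^*)~.$$
Hence the block diagonal part of $KK^*$ is a scalar matrix. Similarly the
block diagonal part of $K^*K$ is a scalar matrix. On taking traces, both
scalars are seen to be $\|K\|^2/\nu>0$. A positive multiple of $K$
therefore satisfies (i) and (ii).
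\end{proof}

The following estimate is a variant of the rank bounds for design
matrices in \cite{bdwy}, \cite{dsw}, \cite{dgos}. It is essential for us
that the inequality is strict.

\begin{prop}\label{p:design}
Let $L$ be a non-zero block matrix. Suppose that for any $p\neq q$ there
are at most $\lambda$ indices $b$ with $L_{pb}\neq 0$ and $L_{qb}\neq 0$,
where $\lambda\geq 1$. Then
$$\rk L[t]~<~(\lambda+1)\rk L~.$$
\end{prop}

\begin{proof}
Let $\nu=\rk L[t]\geq 1$. The pencil $L[t]$ has an invertible
$\nu\times\nu$ submatrix. The corresponding submatrix of $L$ satisfies
the same hypothesis and has rank at most $\rk L$. We may thus assume that
$L[t]$ is itself invertible. Take $K$ as in Proposition \ref{p:scaling},
and put
$$G~=~KK^*~,\qquad H_{pb}~=~K_{pb}^*K_{pb}~.$$
The diagonal blocks of $G$ are identity matrices, so $\tr G=\nu$. For
$p\neq q$ the sum $G_{pq}=\sum_bK_{pb}K_{qb}^*$ has at most $\lambda$
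non-zero terms. By the Cauchy--Schwarz inequality
$$\|G_{pq}\|^2~\leq~\lambda\sum_b\|K_{pb}K_{qb}^*\|^2
~=~\lambda\sum_b\tr(H_{pb}H_{qb})~.$$
Since $\sum_pH_{pb}=1$ for every $b$,
$$\sum_b\sum_{p\neq q}\tr(H_{pb}H_{qb})
~=~\nu-\sum_{p,b}\|H_{pb}\|^2~<~\nu~.$$
Consequently
$$\tr G^2~=~\nu+\sum_{p\neq q}\|G_{pq}\|^2~<~(\lambda+1)\nu~.$$
The Cauchy--Schwarz inequality for the non-zero eigenvalues of $G$ now
gives
$$\rk L~\geq~\rk G~\geq~\frac{(\tr G)^2}{\tr G^2}
~>~\frac{\nu}{\lambda+1}~,$$
as required.
\end{proof}

\section{The Main Theorem}\label{s:main}

The bimodule which carries the realization is defined in \ref{su:terms}.
The two estimates for families of subspaces are obtained in \ref{su:lower}
and \ref{su:upper}. They are compared in \ref{su:nonincidence} to show
that no additional incidence is forced, and the division ring is
constructed in \ref{su:ring}.

\subsection{Supports and bimodules}\label{su:terms}

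Fix a $\lambda$-linear incidence structure $\cS=(\cP,\cB,I)$, and set
$$r~=~\lambda+1~\geq~2~.$$
From now on $U$ is the free field on the variables
$$u_{pj}~,\quad v_{bj}\qquad(p\in\cP,~b\in\cB,~1\leq j\leq r)~.$$
Unmarked tensor products and dimensions are over $\CC$, and a
{\it functional} is a $\CC$-linear map $U\to\CC$.

\begin{defi}\label{d:support}
Let $V$ be a finite-dimensional complex vector space. The {\it support}
of an element $\alpha\in U\otimes V$ is the subspace
$$\supp(\alpha)~=~\{(f\otimes 1)(\alpha)\,\vert\,f\hbox{ a functional}\}
~\subseteq~V~.$$
\end{defi}

Expansion in a $\CC$-basis of $U$ shows that $\supp(\alpha)$ is the
smallest subspace $A\subseteq V$ with $\alpha\in U\otimes A$. For a linear
map $\pi:V\to V'$ the support of $(1\otimes\pi)(\alpha)$ is
$\pi(\supp(\alpha))$. We regard $U\otimes V$ as a $U$-bimodule by means of
the first factor.

Let $F$ be the direct sum of copies of the $U$-bimodule $U\otimes U$, one
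for each of the symbols
$$\xi_{bj}~,\quad\eta_{pj}\qquad(p\in\cP,~b\in\cB,~1\leq j\leq r)~.$$
The element $a\otimes a'$ of the copy labelled by $\xi_{bj}$ is written
$a\xi_{bj}a'$, and similarly for $\eta_{pj}$. For every pair
$(p,b)\in\cP\times\cB$, incident or not, put
\begin{equation}\label{e:s}
\sigma_{pb}~=~\sum_{j=1}^ru_{pj}\xi_{bj}+\sum_{j=1}^r\eta_{pj}v_{bj}
~\in~F~.
\end{equation}

\begin{defi}\label{d:bimodule}
The {\it incidence bimodule} of $\cS$ is $M=F/J$, where $J$ is the
sub-bimodule generated by the elements $\sigma_{pb}$ with $(p,b)\in I$.
\end{defi}

\subsection{The lower estimate}\label{su:lower}

A relation with generic coefficients forces the supports of its terms to
be large, and to remain large in every quotient.

\begin{lemm}\label{l:lower}
Let $V$ be a finite-dimensional complex vector space, and $W\subsetneq V$
a proper subspace.\\
{\rm (i)} Let $\alpha_p\in U\otimes V$ be indexed by a finite set of
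points. Suppose that the subspaces $A_p=\supp(\alpha_p)$ span $V$, and
that
$$\sum_p\alpha_pu_{pj}~=~0\qquad(1\leq j\leq r)~.$$
Then
$$\sum_p\dim\big(A_p/(A_p\cap W)\big)~\geq~r\dim(V/W)+1~.$$
{\rm (ii)} The same inequality holds for the supports of a finite family
$\beta_b\in U\otimes V$ indexed by blocks, if these supports span $V$ and
$\sum_bv_{bj}\beta_b=0$ for $1\leq j\leq r$.
\end{lemm}

\begin{proof}
(i) The hypotheses pass to the images of the $\alpha_p$ in
$U\otimes(V/W)$, whose supports are the images of the $A_p$. We may
therefore assume that $W=0$ and $V\neq 0$.

Let $A=\bigoplus_pA_p$ be the external direct sum. Let $E_{pj}:A\to V^r$ be
the linear map which places the $p$-component of a vector in the $j$-th
copy of $V$, and is zero in the other copies. The pencil
$E=\sum_{p,j}u_{pj}E_{pj}$ defines the map of left $U$-vector spaces
$$U\otimes A\to U\otimes V^r~;\qquad
(\omega_p)_p\mapsto\Big(\sum_p\omega_pu_{pj}\Big)_{1\leq j\leq r}~.$$
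Its kernel contains the non-zero element $\alpha=(\alpha_p)_p$, and so has
$U$-dimension $\delta\geq 1$.

For a subspace $R\subseteq A$ let $R_p\subseteq A_p$ be the projections of
$R$, and let $V_R=\sum_pR_p\subseteq V$. Then $\sum_{p,j}RE_{pj}=(V_R)^r$.
By Proposition \ref{p:pencil} (i) we can choose $R$ such that
$$\delta~=~\dim R-r\dim V_R~.$$
Now $E$ maps $U\otimes R$ into $U\otimes(V_R)^r$, so the kernel of its
restriction to $U\otimes R$ has $U$-dimension at least $\delta$. It
follows that the whole kernel of $E$ lies in $U\otimes R$. In particular
$\alpha_p\in U\otimes R_p$ for each $p$. The minimality of supports gives
$R_p=A_p$, and hence $V_R=V$. Thus
$$1~\leq~\delta~=~\dim R-r\dim V~\leq~\sum_p\dim A_p-r\dim V~.$$
(ii) The reversal of words extends to a $\CC$-linear anti-automorphism of
$U$ fixing the variables, by Proposition \ref{p:cohn}. Applied to the
first factor of $U\otimes V$ it preserves supports, and moves the
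coefficients $v_{bj}$ to the right. The proof of (i) then applies, with
the $v_{bj}$ in place of the $u_{pj}$.
\end{proof}

\subsection{The upper estimate}\label{su:upper}

Give $\CC^N$ the bilinear form $\langle a,a'\rangle=\sum_ia_ia'_i$.
Orthogonality will refer to this form.

\begin{defi}\label{d:cover}
Let $A=(A_p)$ and $B=(B_b)$ be finite families of subspaces of $\CC^N$.
Their {\it covering number} at a subspace $W\subseteq\CC^N$ is
$$\kappa(A,B;W)~=~\sum_p\dim\big(A_p/(A_p\cap W)\big)
+\sum_b\dim\big(B_b/(B_b\cap W^{\perp})\big)~.$$
\end{defi}

\begin{lemm}\label{l:upper}
Let $N\geq 1$, and let $A,B$ be finite families of subspaces of $\CC^N$,
indexed by points and by blocks of $\cS$ respectively. Suppose that
$A_p\perp B_b$ whenever $(p,b)\notin I$. Then there is a subspace
$W\subseteq\CC^N$ with
$$\kappa(A,B;W)~\leq~rN-1~.$$
\end{lemm}

\begin{proof}
Let $B_b^{\vee}$ be the dual space of $B_b$, and consider the linear maps
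$$L_{pb}~:~A_p\to B_b^{\vee}~;\qquad a\mapsto\langle a,-\rangle~.$$
After a choice of bases they form a block matrix
$$L~:~\bigoplus_pA_p\to\bigoplus_bB_b^{\vee}~.$$
This map factors through $\CC^N$, so $\rk L\leq N$. Also $L_{pb}=0$ unless
$(p,b)\in I$. Since $\cS$ is $\lambda$-linear, Proposition \ref{p:design}
gives
\begin{equation}\label{e:rank}
\rk L[t]~\leq~rN-1~.
\end{equation}
(If $L=0$ this inequality is trivial.)

Choose a subspace $R\subseteq\bigoplus_pA_p$ attaining the minimum in
Proposition \ref{p:pencil} (i) for $L[t]$. Let $R_p\subseteq A_p$ be its
projections, and set $W=\sum_pR_p\subseteq\CC^N$. As
$R\subseteq\bigoplus_p(A_p\cap W)$, the codimension of $R$ is at least
$$\sum_p\dim\big(A_p/(A_p\cap W)\big)~.$$
The space $\sum_{p,b}RL^{(p,b)}$ is the direct sum over $b$ of the images
of $W$ in $B_b^{\vee}$, and so has dimension
$$\sum_b\dim\big(B_b/(B_b\cap W^{\perp})\big)~.$$
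Therefore $\kappa(A,B;W)\leq\rk L[t]$, and \eqref{e:rank} completes the
proof.
\end{proof}

\subsection{The non-incident pairs}\label{su:nonincidence}

\begin{prop}\label{p:nonzero}
The image of $\sigma_{pb}$ in $M$ is zero if and only if $(p,b)\in I$.
\end{prop}

\begin{proof}
One implication holds by definition. For the other, suppose that
$\sigma_{p_0b_0}\in J$ for some pair $(p_0,b_0)\notin I$. Let $U\otimes U$
operate on $F$ by $(a\otimes a')\cdot w=awa'$. Then there is a relation
\begin{equation}\label{e:relation}
\sum_{p\in\cP_0}\sum_{b\in\cB_0}c_{pb}\cdot\sigma_{pb}~=~0
\qquad(c_{pb}\in U\otimes U)~,
\end{equation}
in which $\cP_0\ni p_0$ and $\cB_0\ni b_0$ are finite sets,
$c_{p_0b_0}=1\otimes 1$, and $c_{pb}=0$ for all the other non-incident
pairs. For the rest of the proof $p$ runs over $\cP_0$ and $b$ over
$\cB_0$.

Regard $c=(c_{pb})$ as a non-zero element of $U^{\cP_0}\otimes U^{\cB_0}$,
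and write it as a sum of as few elementary tensors as possible\,:
$$c~=~\sum_{i=1}^N\alpha^i\otimes\beta^i~,\qquad\hbox{that is}\qquad
c_{pb}~=~\sum_{i=1}^N\alpha^i_p\otimes\beta^i_b~.$$
Then $N\geq 1$, the $\alpha^i\in U^{\cP_0}$ are linearly independent over
$\CC$, and so are the $\beta^i\in U^{\cB_0}$. By \eqref{e:s}, the
components of \eqref{e:relation} at $\xi_{bj}$ and at $\eta_{pj}$ are
$$\sum_i\Big(\sum_p\alpha^i_pu_{pj}\Big)\otimes\beta^i_b~=~0~,\qquad
\sum_i\alpha^i_p\otimes\Big(\sum_bv_{bj}\beta^i_b\Big)~=~0~.$$
The first equation holds for every $b$ and the second for every $p$. The
independence of the $\beta^i$ and of the $\alpha^i$ therefore shows that
all the bracketed sums vanish. In other words, the elements
$$\alpha_p=(\alpha^1_p,\dots,\alpha^N_p)~,\quad
\beta_b=(\beta^1_b,\dots,\beta^N_b)~\in~U^N=U\otimes\CC^N$$
satisfy
$$\sum_p\alpha_pu_{pj}~=~0~,\qquad\sum_bv_{bj}\beta_b~=~0
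\qquad(1\leq j\leq r)~.$$

Put $A_p=\supp(\alpha_p)$ and $B_b=\supp(\beta_b)$. If $z\in\CC^N$ is
orthogonal to every $A_p$, then $\sum_iz_i\alpha^i_p$ is killed by all
functionals for every $p$, so that $\sum_iz_i\alpha^i=0$ and $z=0$. Hence
the $A_p$ span $\CC^N$, and similarly so do the $B_b$. Let
$W\subseteq\CC^N$ be any subspace. By Lemma \ref{l:lower} the two sums in
Definition \ref{d:cover} are at least $r(N-\dim W)$ and $r\dim W$
respectively. The first inequality is strict if $W\neq\CC^N$, and the
second is strict if $W\neq 0$. As $N\geq 1$ at least one of these
conditions holds, so
\begin{equation}\label{e:lower}
\kappa(A,B;W)~\geq~rN+1\qquad\hbox{for every }W\subseteq\CC^N~.
\end{equation}

On the other hand, for any functionals $f,g$ (applied coordinatewise)
$$\langle f(\alpha_p),g(\beta_b)\rangle~=~(f\otimes g)(c_{pb})~.$$
Thus $A_p\perp B_b$ for every non-incident pair other than $(p_0,b_0)$.
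For that pair the right hand side is $f(1)g(1)$. Define
$$A'_{p_0}~=~\{f(\alpha_{p_0})\,\vert\,f(1)=0\}~,\qquad
A'_p~=~A_p\quad(p\neq p_0)~.$$
The subspace $A'_{p_0}$ has codimension at most 1 in $A_{p_0}$, and is
orthogonal to $B_{b_0}$. Lemma \ref{l:upper} applies to the families
$A',B$, and provides a subspace $W$ with
$$\kappa(A,B;W)~\leq~\kappa(A',B;W)+1~\leq~rN~.$$
This contradicts \eqref{e:lower}.
\end{proof}

\subsection{The division ring}\label{su:ring}

\begin{proof}[Proof of the Main Theorem]
Let $D$ be the universal field of fractions of $T_U(M)$
(Proposition \ref{p:cohn}). It contains $U$ as a division subring and $M$
as a $U$-sub-bimodule. The complex scalars are central in $T_U(M)$, and
hence in $D$. Using the same letters for the images of $\xi_{bj}$ and
$\eta_{pj}$ in $M\subseteq D$, define rows and columns of length
$2r=2\lambda+2$ by
\begin{align*}
x_p~&=~(u_{p1},\dots,u_{pr},\eta_{p1},\dots,\eta_{pr})~,\\
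y_b~&=~(\xi_{b1},\dots,\xi_{br},v_{b1},\dots,v_{br})^{\rm T}~.
\end{align*}
The product $x_py_b$ is the image of $\sigma_{pb}$. By Proposition
\ref{p:nonzero} it vanishes precisely when $(p,b)\in I$.

The vectors $x_p,y_b$ are evidently non-zero. A $2\times 2$ matrix whose
entries are four distinct variables is invertible over $U$, by
Proposition \ref{p:pencil} (i). Since $r\geq 2$, any two of the rows
contain such a submatrix, and so do any two of the columns. Thus no two
rows and no two columns are proportional, and we have a realization in
dimension $2\lambda+1$.

Finally, $\gamma\in\Aut(\cS)$ acts on $U$ by
$u_{pj}\mapsto u_{\gamma p,j}$, $v_{bj}\mapsto v_{\gamma b,j}$, and on $F$
by
$$a\xi_{bj}a'\mapsto\gamma(a)\xi_{\gamma b,j}\gamma(a')~,\qquad
a\eta_{pj}a'\mapsto\gamma(a)\eta_{\gamma p,j}\gamma(a')~.$$
It sends $\sigma_{pb}$ to $\sigma_{\gamma p,\gamma b}$, and so preserves
$J$. We obtain an action of $\Aut(\cS)$ on the ring $T_U(M)$, which
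extends to an action on $D$ by the uniqueness in Proposition
\ref{p:cohn}. By construction $\gamma(x_p)=x_{\gamma p}$ and
$\gamma(y_b)=y_{\gamma b}$.
\end{proof}

\section{On the structures which are realized}\label{s:examples}

We now examine how far the Main Theorem is from being optimal, and apply
it to particular structures.

\subsection{On the dimension and the characteristic}\label{su:sharp}

A realization in dimension $d$ gives one in every larger dimension, by
appending zero coordinates.

\begin{prop}\label{p:dimension}
{\rm (i)} There is a $1$-linear structure with no realization in
dimension $2$ over any division ring.\\
{\rm (ii)} For every $\lambda\geq 1$ there is a $\lambda$-linear structure
with no realization in dimension $\lambda$ over any division ring.
\end{prop}

\begin{proof}
(i) A realization of a projective plane in dimension 2 identifies it with
a subplane of ${\mathbb P}^2(D)$, and Desargues' theorem is inherited by
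subplanes. Any non-Desarguesian plane is therefore an example.\\
(ii) Take points $p_i$ and blocks $b_i$ for $0\leq i\leq\lambda+1$, with
$p_i$ incident with $b_j$ if and only if $i<j$. This structure is
$\lambda$-linear. In a realization in dimension $d$ the matrix
$(x_{p_i}y_{b_j})$ is triangular with non-zero diagonal, so it has rank
$\lambda+2$. It factors through $D^{d+1}$, whence $d\geq\lambda+1$.
\end{proof}

\begin{rema}\label{r:char}
(i) No commutative field, of any characteristic, realizes all the finite
1-linear structures in a fixed dimension $d$. By the bound on zero
patterns of R\'onyai, Babai and Ganapathy \cite{rbg}, a given field
realizes only $2^{O(dn\log n)}$ structures with $n$ points and $n$ blocks.
Deleting incidences from a projective plane with $n$ points produces more
than $2^{n^{3/2}}$ structures, all of them 1-linear.\\
(ii) Our proof uses characteristic zero in an essential way. The
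incidence matrix of the projective plane over $\FF_{2^e}$ has rank $3^e+1$
in characteristic 2 (Smith \cite{smith}). Its generic pencil, with
$1\times 1$ blocks, has full rank $4^e+2^e+1$, since the incidence graph
has a perfect matching. Thus Proposition \ref{p:design} is false in
characteristic 2, whatever constant is put in place of $\lambda+1$. We
make no claim about the Main Theorem in positive characteristic.
\end{rema}

\subsection{Examples}\label{su:examples}

\begin{proof}[Proof of Corollary \ref{c:incidences}]
Form the disjoint union of one representative of each isomorphism class
of finite 1-linear structures. This union is 1-linear, so the Main
Theorem realizes it in dimension 3 over a single division ring $D$. Among
the structures realized is the projective plane over $\FF_q$, for every
prime power $q$. It has $n=q^2+q+1$ points, the same number of blocks, and
$(q+1)n>n^{3/2}$ incidences.
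\end{proof}

\begin{proof}[Proof of Corollary \ref{c:recurrences}]
Take
$$\cP~=~\cB~=~\ZZ~,\qquad I~=~\{(p,b)\,\vert\,b-p\in S\}~.$$
A block $b$ incident with distinct points $p,q$ gives a representation
$q-p=(b-p)-(b-q)$, and different blocks give different representations.
The structure is thus $\lambda$-linear. Translation by 1 is an
automorphism of it, so the Main Theorem provides a realization over a
division ring $D$, together with an automorphism $\rho$ of $D$ such that
$\rho(y_b)=y_{b+1}$.

Let $D'$ be the division ring of twisted Laurent series over $D$ in a
variable $z$, with $za=\rho(a)z$ for $a\in D$. Define
$$s_n~=~x_0z^ny_0~=~(x_0y_n)z^n~\in~D'\qquad(n\in\ZZ)~.$$
Then $s_n=0$ if and only if $n\in S$. The non-zero rows
$x_0,x_0z,x_0z^2,\dots$ lie in a left $D'$-vector space of dimension
$2\lambda+2$. Hence there is a least integer $m$, with
$1\leq m\leq 2\lambda+2$, for which
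$$x_0z^m~=~\sum_{i=0}^{m-1}c_i\,x_0z^i\qquad(c_i\in D')~.$$
If $c_0$ were zero, multiplication on the right by $z^{-1}$ would
contradict either the minimality of $m$ or $x_0\neq 0$. So $c_0\neq 0$.
Multiplication on the right by $z^ny_0$ gives
$$s_{n+m}~=~\sum_{i=0}^{m-1}c_is_{n+i}\qquad(n\in\ZZ)~,$$
which is the required recurrence.
\end{proof}

For example, the differences $2^a-2^b$ with $a\neq b$ are all distinct.
Every set of powers of 2 is therefore the zero set of a linear recurrence
of order at most 4 over a division ring of characteristic zero.

\end{document}
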